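\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Span}{span}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Otr}{\Omega_{\rm tr}}
\newcommand{\Gtr}{\Gamma_{\rm tr}}
\newcommand{\ri}{{\rm i}}
\newcommand{\DtN}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{From quasimodes to eigenvalues of the truncated Helmholtz problem:\\ an elementary proof}
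\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galkowski, Marchand, and Spence proved that quasimodes of the Helmholtz equation outside a Dirichlet obstacle in $\Rea^d$ force the problem truncated with the Dirichlet-to-Neumann map to have near-zero eigenvalues: a quasimode of quality $\epsilon$ at frequency $k$ gives an eigenvalue of modulus at most $k^\alpha\epsilon$ when $\alpha>3(d+1)/2$. We give a short proof of this theorem, valid for all $\alpha>d$.

The proof rests on Schur triangularisation of matrices, the Cauchy--Schwarz inequality, and the Weyl bound on a ball. It uses no microlocal analysis, complex scaling, determinants, or maximum principle.
\end{abstract}

\section{Introduction}

\subsection{Preliminary definitions}

We work in the setting of \cite{GMS}. For $d\geq 2$, let $\Omega_-$ and $\Omega_1$ be bounded open subsets of $\Rea^d$ with connected exteriors and smooth boundaries $\Gamma_D$ and $\Gtr$, and suppose that the convex hull of $\Omega_-$ is compactly contained in $\Omega_1$. Set
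\[
\Otr:=\Omega_1\setminus\overline{\Omega_-}\quad\text{ and }\quad V:=\big\{v\in H^1(\Otr)\,:\, v=0\text{ on }\Gamma_D\big\},
\]
and fix a ball $B=B(0,R)$ with $\Omega_1\Subset B$. For functions on $\Otr$, we write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2(\Otr)$ norm and inner product. All inner products and pairings are linear in their first argument. The Dirichlet and Neumann traces on $\Gtr$ are $\gamma_0$ and $\gamma_1$, the normal being directed out of $\Omega_1$.

Given $k>0$ and $g\in H^{1/2}(\Gtr)$, exactly one solution of $(\Delta+k^2)U=0$ outside $\overline{\Omega_1}$ has trace $g$ and is \emph{outgoing}, i.e.\ satisfies $\partial_rU-\ri kU=o(r^{(1-d)/2})$ as $r=|x|\to\infty$. The map $g\mapsto U$ is bounded into $H^1(B\setminus\overline{\Omega_1})$; see, e.g., \cite[Chapter 9]{McL}. The Dirichlet-to-Neumann map is defined by $\DtN(k)g:=\gamma_1U$. We need no information on how the norms of these maps depend on $k$.

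\begin{definition}[Eigenvalues of the truncated problem]
Let $P(k)$ be the operator $\Delta+k^2$ on $L^2(\Otr)$ with domain
\[
\Dom P(k):=\big\{v\in V\,:\,\Delta v\in L^2(\Otr),\ \gamma_1v=\DtN(k)\gamma_0v\big\}.
\]
Its eigenvalues are called the \emph{eigenvalues of the truncated exterior Dirichlet problem at frequency $k$}.
\end{definition}

\begin{definition}[Quasimodes]
A \emph{quasimode of quality $\epsilon$ at frequency $k$} is a function $u\in H^2(\Otr)\cap V$ that vanishes near $\Gtr$ and satisfies $\|u\|=1$ and $\|(\Delta+k^2)u\|\leq\epsilon$. A \emph{family of quasimodes of quality $\epsilon(k)$} consists of quasimodes $u_\ell$ of quality $\epsilon(k_\ell)$ at frequencies $k_\ell\to\infty$.
\end{definition}

Both traces of a quasimode on $\Gtr$ are zero, so a quasimode lies in $\Dom P(k)$ for every $k>0$. In \cite{GMS} the members of a family are also required to be supported in one compact subset of $\Omega_1$; we do not need this.

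\subsection{The main results}

\begin{theorem}[From quasimodes to eigenvalues]\label{thm:main}
Let $\alpha>d$, and let $(u_\ell,k_\ell)$ be a family of quasimodes of quality $\epsilon(k)=\cO(k^{1-\alpha})$. There is $k_0>0$ such that, whenever $k_\ell\geq k_0$, the truncated exterior Dirichlet problem at frequency $k_\ell$ has an eigenvalue $\mu_\ell$ with
\[
|\mu_\ell|\leq k_\ell^\alpha\,\epsilon(k_\ell).
\]
\end{theorem}

For $\alpha>3(d+1)/2$ this is the main theorem of Galkowski, Marchand, and Spence \cite[Theorem 1.5]{GMS}; obstacles to which it applies are listed in \cite[Lemma 1.6]{GMS}. We deduce it from an inequality at a single frequency. Let $\cG(k,\rho)$ be the span of the generalised eigenfunctions of $P(k)$ whose eigenvalues satisfy $|\mu|\leq\rho$, with $\cG(k,\rho)=\{0\}$ if there are none.

\begin{theorem}[From quasimodes to generalised eigenfunctions]\label{thm:dist}
There is $C_0>0$, depending only on $d$ and $R$, such that if $k\geq1$, $0<\rho\leq k^2/2$, and $u\in\Dom P(k)$ with $\|u\|=1$, then
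\begin{equation}\label{eq:dist}
\dist\big(u,\cG(k,\rho)\big)^2\leq C_0\,k^d\,\frac{\|P(k)u\|}{\rho},
\end{equation}
where the distance is taken in $L^2(\Otr)$.
\end{theorem}

The same argument also counts multiplicities.

\begin{theorem}[Multiplicities at a fixed frequency]\label{thm:mult}
There are $c,C>0$, depending only on $d$ and $R$, with the following property. Let $k_+\geq1$ and $0<\epsilon\leq c\,k_+^{2-2d}$. Let $u_1,\dots,u_m$ be quasimodes of quality $\epsilon$ at frequencies $k_1,\dots,k_m\in(0,k_+]$, with $|(u_i,u_j)|\leq\epsilon$ for $i\neq j$. Then, for every $k\in(0,k_+]$, the set
\begin{equation}\label{eq:discs}
\bigcup_{\ell=1}^m\Big\{\mu\in\mathbb{C}\,:\,\big|\mu-(k^2-k_\ell^2)\big|\leq Ck_+^{2d}\epsilon\Big\}
\end{equation}
contains at least $m$ eigenvalues of $P(k)$, counted with algebraic multiplicity.
\end{theorem}

\begin{remark}[Two ways of counting]
The $\ell$th disc in \eqref{eq:discs} is centred at zero when $k=k_\ell$. The multiplicity result \cite[Theorem 1.8]{GMS} is formulated differently: it labels the eigenvalues continuously in $k$ and counts the labels that visit a small box as $k$ sweeps a window. We do not follow labelled branches, and do not claim to reprove that statement.
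\end{remark}

\subsection{Implications for numerical analysis}

Near-zero eigenvalues are of interest because they affect the convergence of GMRES for discretised Helmholtz problems; see \cite{MGSS,DMMR}. The finite-element method is built on the bounded sesquilinear form
\[
a(v,w):=(\nabla v,\nabla w)-k^2(v,w)-\big\langle\DtN(k)\gamma_0v,\gamma_0w\big\rangle_{\Gtr},\qquad v,w\in V.
\]
By Green's identity, for $v\in V$ and $f\in L^2(\Otr)$,
\begin{equation}\label{eq:weak}
v\in\Dom P(k)\text{ and }P(k)v=f\quad\iff\quad a(v,w)=-(f,w)\text{ for all }w\in V.
\end{equation}
The proof of Theorem \ref{thm:dist} uses $P(k)$ only through \eqref{eq:weak} and two inequalities for $a(v,v)$, and these inequalities restrict to subspaces. Hence \eqref{eq:dist} also holds, with the same $C_0$, for the Galerkin operator that \eqref{eq:weak} defines on any finite-dimensional subspace of $V$.

\subsection{The ideas behind the proof of Theorem \ref{thm:main}}

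\paragraph{Recap of the original proof.}
The proof in \cite{GMS} adapts the ``quasimodes to resonances'' argument of Stefanov and Vodev \cite{SV}, Tang and Zworski \cite{TZ}, and Stefanov \cite{St}. It feeds an exponential bound on the resolvent, valid away from the eigenvalues, into the semiclassical maximum principle. Most of the work goes into that bound, which is obtained from Fredholm determinants and a parametrix. The parametrix in turn requires complex scaling, absorption on $\Gamma_D$, and propagation of defect measures along generalised bicharacteristics. The proof below needs no such resolvent bound.

\paragraph{Recap of the matrix case.}
Davies and Simon \cite[Theorem 1]{DS}, sharpening a bound that follows from work of Nikolski \cite{Ni}, showed that an $n\times n$ matrix $T$ with $\|T\|\leq1$ satisfies
\begin{equation}\label{eq:DS}
\dist(1,\spec T)\leq\cot\Big(\frac{\pi}{4n}\Big)\|u-Tu\|\leq\frac{4n}{\pi}\|u-Tu\|\quad\text{ for }\|u\|=1.
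\end{equation}
They pass to a Schur basis and control off-diagonal entries by applying the Cauchy--Schwarz inequality to a nonnegative Hermitian part. We do not use \eqref{eq:DS}, but we take this device from their proof.

\paragraph{Removing the dimension.}
The new step is to replace $n$ in \eqref{eq:DS} by the number of orthogonal directions in which $T$ is close to the identity.

\begin{lemma}[Approximate fixed vectors of compact contractions]\label{lem:abstract}
Let $T$ be a compact operator on a separable complex Hilbert space $\cH$ with $\|T\|\leq1$, and let $0<\delta<1$. Suppose that every orthonormal set of vectors $w$ satisfying $|1-(Tw,w)|\leq\delta$ has at most $M$ elements. Let $G$ be the span of the generalised eigenvectors of $T$ whose eigenvalues satisfy $|1-\tau|\leq\delta$. Then
\[
\dist(u,G)^2\leq4(2M+1)\frac{\|u-Tu\|}{\delta}\quad\text{ for all }u\in\cH\text{ with }\|u\|=1.
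\]
\end{lemma}

To prove this we expand $u$ in a Schur basis and show that every block $v$ of consecutive terms satisfies $|(v-Tv,v)|\leq4\|u-Tu\|$. This one inequality is used twice. For blocks of length one, it says that the coefficients belonging to eigenvalues far from $1$ are small. If those coefficients nevertheless carried much of the norm of $u$, they could be grouped into many blocks of comparable norm, and the same inequality would make these blocks an orthogonal set that is too large. (Cutting a chain of invariant subspaces into short pieces is familiar from the theory of Volterra operators \cite{GK}.)

\paragraph{From the Helmholtz problem to a contraction.}
Let $N(k)$ be the number of Neumann eigenvalues of $-\Delta$ on $B$ that are less than $5k^2$, counted with multiplicity. We apply Lemma \ref{lem:abstract} to the following operator.

\begin{lemma}[The solution operator with absorption]\label{lem:T}
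For $k\geq1$, the inverse
\[
T:=\big(I-\ri k^{-2}P(k)\big)^{-1}
\]
exists and is a compact operator on $L^2(\Otr)$ with $\|T\|\leq1$. Every orthonormal set of functions $w$ satisfying $\|Tw\|\geq3/4$ has at most $16N(k)$ elements.
\end{lemma}

\subsection{Outline of the rest of the paper}

Two classical facts are recalled in \S\ref{sec:prelim}. Lemma \ref{lem:abstract} is proved in \S\ref{sec:abstract}, Lemma \ref{lem:T} in \S\ref{sec:T}, and the theorems in \S\ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The Weyl bound on a ball}

Weyl's law for the Neumann Laplacian on $B$ (see, e.g., \cite[\S XIII.15]{RS}) gives $C_W=C_W(d,R)$ such that
\begin{equation}\label{eq:Weyl}
1\leq N(k)\leq C_Wk^d\quad\text{ for }k\geq1.
\end{equation}
Let $\Phi_k$ be the $N(k)$-dimensional span of the Neumann eigenfunctions with eigenvalues less than $5k^2$. Expansion in eigenfunctions shows that
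\begin{equation}\label{eq:high}
\|\nabla\psi\|_{L^2(B)}^2\geq5k^2\|\psi\|_{L^2(B)}^2\quad\text{ if }\psi\in H^1(B)\text{ is orthogonal to }\Phi_k\text{ in }L^2(B).
\end{equation}

\subsection{Two inequalities for the sesquilinear form}

Extend $v\in V$ by zero into $\Omega_-$, and by the outgoing solution with trace $\gamma_0v$ to the exterior of $\Omega_1$; call the result $Ev$. The Dirichlet traces match on $\Gamma_D$ and $\Gtr$, so $E:V\to H^1(B)$ is bounded for each $k$.

\begin{lemma}\label{lem:form}
For $k>0$ and $v\in V$,
\begin{equation}\label{eq:form}
\Im a(v,v)\leq0\quad\text{ and }\quad\Re a(v,v)\geq\|\nabla Ev\|_{L^2(B)}^2-k^2\|Ev\|_{L^2(B)}^2.
\end{equation}
\end{lemma}

\begin{proof}
Green's identity in $B\setminus\overline{\Omega_1}$ gives
\[
a(v,v)=\|\nabla Ev\|_{L^2(B)}^2-k^2\|Ev\|_{L^2(B)}^2-F,\qquad F:=\int_{\partial B}(\partial_rEv)\,\overline{Ev}.
\]
It remains to see that $\Re F\leq0\leq\Im F$. This is well known (see, e.g., \cite[Lemma 2.1]{CWM} and \cite{GS}), and we recall the reason. Expand $Ev$ near $\partial B$ in orthonormal spherical harmonics. Since $Ev$ is outgoing, each coefficient $y(r)$ is a multiple of $r^{1-d/2}H^{(1)}_\nu(kr)$ for some $\nu\geq0$, and $F$ is the sum of the numbers $R^{d-1}y'(R)\overline{y(R)}$. Nicholson's formula and the Wronskian relation \cite[Equations 10.9.30 and 10.5.2]{DLMF} state that, for $x>0$,
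\[
\big|H^{(1)}_\nu(x)\big|^2=\frac{8}{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2\nu t)\,dt,\qquad
\Im\Big(\big(H^{(1)}_\nu\big)'(x)\,\overline{H^{(1)}_\nu(x)}\Big)=\frac{2}{\pi x}.
\]
Since $K_0$ is decreasing and $d\geq2$, the first formula gives $2\Re(y'\overline y)=(|y|^2)'\leq0$. The second gives $\Im(y'\overline y)\geq0$.
\end{proof}

\section{Proof of Lemma \ref{lem:abstract}}\label{sec:abstract}

Let $\eta:=\|u-Tu\|$. If $\eta=0$ then $u\in G$, so we assume that $\eta>0$ and put $\theta:=4\eta/\delta$. We must show that $\dist(u,G)^2\leq(2M+1)\theta$. In Steps 1 and 2 we suppose that $\dim\cH=n<\infty$.

\paragraph{Step 1: the inequality for blocks.}
By Schur's theorem there is an orthonormal basis $e_1,\dots,e_n$ such that each space $\cH_j:=\Span\{e_1,\dots,e_j\}$ is invariant under $T$, and the eigenvalues $\tau_j=(Te_j,e_j)$ may be put in any prescribed order. We list first those with $|1-\tau_j|\leq\delta$, and let $p\geq0$ be their number. Then $G=\cH_p$, where $\cH_0:=\{0\}$. Define
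\[
b(v,w):=(v-Tv,w)\quad\text{ and }\quad x_j:=\sum_{l>j}(u,e_l)e_l\quad\text{ for }0\leq j\leq n.
\]
We claim that
\begin{equation}\label{eq:block}
|b(x_i-x_j,x_i-x_j)|\leq4\eta\quad\text{ for }0\leq i\leq j\leq n.
\end{equation}
Indeed, $u-x_i$ lies in $\cH_i$, which is invariant under $T$ and orthogonal to $x_j$. Since $\|x_j\|\leq1$, it follows that
\begin{equation}\label{eq:tail}
b(x_i,x_j)=b(u,x_j)\quad\text{ and }\quad|b(x_i,x_j)|\leq\eta\quad\text{ whenever }i\leq j.
\end{equation}
The Hermitian form $h(v,w):=b(v,w)+\overline{b(w,v)}$ is nonnegative because $\|T\|\leq1$, and $h(x_l,x_l)\leq2\eta$ for every $l$ by \eqref{eq:tail}. The Cauchy--Schwarz inequality for $h$ gives $|h(x_j,x_i)|\leq2\eta$, and hence $|b(x_j,x_i)|\leq3\eta$. Finally, $b(x_i-x_j,x_j)=0$ by \eqref{eq:tail}, so
\[
|b(x_i-x_j,x_i-x_j)|=|b(x_i,x_i)-b(x_j,x_i)|\leq\eta+3\eta,
\]
which is \eqref{eq:block}.

\paragraph{Step 2: counting blocks.}
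With $i=j-1$, \eqref{eq:block} reads $|1-\tau_j|\,|(u,e_j)|^2\leq4\eta$. Therefore
\[
|(u,e_j)|^2<\theta\quad\text{ for }j>p.
\]
Run through the indices $p+1,\dots,n$ in order, ending a block as soon as the sum of $|(u,e_j)|^2$ over that block reaches $\theta$. This gives an orthogonal decomposition
\[
x_p=v_1+\dots+v_q+v_*,\qquad\theta\leq\|v_s\|^2<2\theta\ \text{ for }1\leq s\leq q,\qquad\|v_*\|^2<\theta,
\]
in which $q\geq0$ and each $v_s$ has the form $x_i-x_j$. By \eqref{eq:block}, the orthonormal vectors $w_s:=v_s/\|v_s\|$ satisfy
\[
|1-(Tw_s,w_s)|=\frac{|b(v_s,v_s)|}{\|v_s\|^2}\leq\frac{4\eta}{\theta}=\delta.
\]
Thus $q\leq M$, and $\dist(u,G)^2=\|x_p\|^2\leq(2M+1)\theta$.

\paragraph{Step 3: infinite dimensions.}
Choose finite-rank orthogonal projections $Q_n$ that converge strongly to $I$ and satisfy $Q_nu=u$. Since $T$ is compact, $T_n:=Q_nTQ_n\to T$ in norm. On the range of $Q_n$ we have $(T_nw,w)=(Tw,w)$, so $T_n$ satisfies the hypotheses there with the same $M$; moreover $\|u-T_nu\|\leq\eta$. Let $y_n$ be the orthogonal projection of $u$ onto the span of the generalised eigenvectors of $T_n$ with $|1-\tau|\leq\delta$. Then $\|y_n\|\leq1$, and $\|u-y_n\|^2\leq(2M+1)\theta$ by Step 2.

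The spectrum of $T$ can accumulate only at zero, so it avoids $\{\delta<|1-z|\leq\delta'\}$ for some $\delta'\in(\delta,1)$. The Riesz projection
\[
\Pi:=\frac{1}{2\pi\ri}\oint_{|1-z|=\delta'}(z-T)^{-1}\,dz
\]
therefore has range $G$. For large $n$ the same integral defines the Riesz projection $\Pi_n$ of $T_n$, and we have $\Pi_ny_n=y_n$ and $\|\Pi_n-\Pi\|\to0$. Hence
\[
\dist(u,G)\leq\|u-\Pi y_n\|\leq\sqrt{(2M+1)\theta}+\|\Pi_n-\Pi\|,
\]
and we let $n\to\infty$. \qed

\section{Proof of Lemma \ref{lem:T}}\label{sec:T}

Let $g\in L^2(\Otr)$. By \eqref{eq:weak}, the equation $(I-\ri k^{-2}P(k))v=g$ means that $v\in V$ and
\begin{equation}\label{eq:abs}
(v,w)+\ri k^{-2}a(v,w)=(g,w)\quad\text{ for all }w\in V.
\end{equation}
Put $w=v$. Since $\Im a(v,v)\leq0$, taking first the real part and then the imaginary part gives
\begin{equation}\label{eq:energy}
\|v\|\leq\|g\|\quad\text{ and }\quad\Re a(v,v)=k^2\Im(g,v)\leq k^2\|g\|^2.
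\end{equation}
In particular, \eqref{eq:abs} has at most one solution. By \eqref{eq:form}, the form $a(v,w)+2k^2(Ev,Ew)_{L^2(B)}$ is coercive on $V$. By Rellich's theorem, the left-hand side of \eqref{eq:abs} is a compact perturbation of $\ri k^{-2}$ times this form. The Fredholm alternative now shows that $T:g\mapsto v$ exists and is bounded from $L^2(\Otr)$ to $V$. It is thus compact on $L^2(\Otr)$, and $\|T\|\leq1$ by \eqref{eq:energy}.

Let $X$ be the space of those $g$ for which $ETg$ is orthogonal to $\Phi_k$ in $L^2(B)$. This is a closed subspace of $L^2(\Otr)$ of codimension at most $N(k)$. If $g\in X$ and $v=Tg$, then \eqref{eq:high}, \eqref{eq:form}, and \eqref{eq:energy} give
\[
4k^2\|v\|^2\leq4k^2\|Ev\|_{L^2(B)}^2\leq\Re a(v,v)\leq k^2\|g\|^2.
\]
So $\|Tg\|\leq\|g\|/2$ on $X$. If $S$ is the orthogonal projection onto $X^\perp$, it follows that $\|Tw\|\leq\|Sw\|+1/2$ whenever $\|w\|=1$. Therefore, if $w_1,\dots,w_q$ are orthonormal and $\|Tw_s\|\geq3/4$ for each $s$, then
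\[
\frac{q}{16}\leq\sum_{s=1}^q\|Sw_s\|^2\leq\rank S\leq N(k),
\]
where the middle step is Bessel's inequality. \qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:dist}, and \ref{thm:mult}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dist}}\label{sec:dist}

Let $T$ be as in Lemma \ref{lem:T} and let $\delta:=\rho/(2k^2)\leq1/4$. A unit vector with $|1-(Tw,w)|\leq\delta$ has $\|Tw\|\geq3/4$, so Lemma \ref{lem:abstract} applies with $M=16N(k)$.

The generalised eigenspace of $T$ for an eigenvalue $\tau\neq0$ lies in $\Dom P(k)$, and on it $P(k)=\ri k^2(T^{-1}-I)$. It therefore consists of generalised eigenfunctions of $P(k)$ with eigenvalue $\mu=\ri k^2(1-\tau)/\tau$. If $|1-\tau|\leq\delta$, then $|\mu|\leq\frac43k^2\delta\leq\rho$; hence $G\subset\cG(k,\rho)$. Since $u-Tu=-\ri k^{-2}TP(k)u$ and $\|T\|\leq1$, Lemma \ref{lem:abstract} gives
\[
\dist\big(u,\cG(k,\rho)\big)^2\leq8\big(32N(k)+1\big)\frac{\|P(k)u\|}{\rho}.
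\]
By \eqref{eq:Weyl}, this implies \eqref{eq:dist} with $C_0:=264\,C_W$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

If $\epsilon(k_\ell)=0$, then $u_\ell$ is itself an eigenfunction with eigenvalue zero. Otherwise let $\rho:=k_\ell^\alpha\epsilon(k_\ell)=\cO(k_\ell)$. For $k_\ell$ large enough, $0<\rho\leq k_\ell^2/2$, and Theorem \ref{thm:dist} gives
\[
\dist\big(u_\ell,\cG(k_\ell,\rho)\big)^2\leq C_0k_\ell^{d-\alpha}<1=\|u_\ell\|^2.
\]
Hence $\cG(k_\ell,\rho)\neq\{0\}$; that is, $P(k_\ell)$ has an eigenvalue of modulus at most $\rho$. \qed

\subsection{Proof of Theorem \ref{thm:mult}}

As in \cite{St} and \cite[\S5.2]{GMS}, we bound $m$ by the Weyl law and then project the quasimodes onto the generalised eigenspaces. Let $C:=4C_0C_W$, $c:=1/(2C)$, $\rho:=Ck_+^{2d}\epsilon$, and $N:=N(k_+)$. Then $\rho\leq k_+^2/2$ and, since $2-2d\leq-d$, also $(N+1)\epsilon\leq2C_Wc\leq1/2$.

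We first show that $m\leq N$. Let $n:=\min\{m,N+1\}$ and $v:=\sum_{\ell\leq n}\beta_\ell u_\ell$ with $\beta\in\mathbb{C}^n$. Since $n\epsilon\leq1/2$,
\begin{equation}\label{eq:Gram}
\tfrac12|\beta|^2\leq\|v\|^2\leq\tfrac32|\beta|^2.
\end{equation}
Applying this also to the coefficients $k_\ell^2\beta_\ell$, we find
\[
\|\Delta v\|\leq\sqrt{3/2}\,k_+^2|\beta|+\epsilon\sqrt n\,|\beta|\leq2k_+^2|\beta|\leq3k_+^2\|v\|.
\]
Thus $\|\nabla v\|^2=-(\Delta v,v)\leq3k_+^2\|v\|^2$. If $\beta\neq0$, then \eqref{eq:high} shows that the extension of $v$ by zero is not orthogonal to $\Phi_{k_+}$. Hence $n\leq N$, and so $m=n\leq N$.

Now fix $k$ and $\ell$, and put $\sigma:=k^2-k_\ell^2$. The operator $P(k)-\sigma$ corresponds, as in \eqref{eq:weak}, to the form $\widetilde a(v,w):=a(v,w)+\sigma(v,w)$. By Lemma \ref{lem:form}, $\Im\widetilde a(v,v)\leq0$ and
\[
\Re\widetilde a(v,v)\geq\|\nabla Ev\|_{L^2(B)}^2-k^2\|Ev\|_{L^2(B\setminus\Omega_1)}^2-k_\ell^2\|v\|^2\geq\|\nabla Ev\|_{L^2(B)}^2-k_+^2\|Ev\|_{L^2(B)}^2.
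\]
Apart from boundedness, \eqref{eq:form} is the only property of $a$ used in \S\ref{sec:T} and \S\ref{sec:dist}. Those arguments therefore apply with $(a,P(k),k)$ replaced by $(\widetilde a,P(k)-\sigma,k_+)$ and with $E$ unchanged. Let $\cG$ be the span of the generalised eigenfunctions of $P(k)$ with eigenvalues in \eqref{eq:discs}, and let $Q$ be the orthogonal projection onto $\cG^\perp$. Since $\|(P(k)-\sigma)u_\ell\|\leq\epsilon$, we obtain
\[
\|Qu_\ell\|^2\leq\frac{C_0k_+^d\epsilon}{\rho}=\frac{1}{4C_Wk_+^d}\leq\frac{1}{4m}\quad\text{ for }\ell=1,\dots,m.
\]
For $\beta\neq0$, this and \eqref{eq:Gram} give $\|Qv\|^2\leq|\beta|^2/4<\|v\|^2$. The map $\beta\mapsto(I-Q)v$ from $\mathbb{C}^m$ to $\cG$ is therefore injective, and $\dim\cG\geq m$. \qed

\end{document}
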